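\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,booktabs,hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem*{claimA}{Claim A}
\newtheorem*{claimB}{Claim B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title[A gap theorem for the flexible exponent]{A gap theorem for the flexible exponent\\ of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flexible exponent $\alpha(M)$ of a closed oriented $n$-manifold is the best exponent in an inequality $|\deg f|\leqslant C(\lip f)^\alpha$ for self-maps. It equals $2$ for Sol and $8/3$ for Nil 3-manifolds. We prove that these values are instances of two sharp thresholds, valid in every dimension and for every fundamental group:
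\[
\begin{tabular}{c|c|c}
\toprule
If & then a finite cover of $M$ is & Extremal example\\ \midrule
$\alpha(M)>n-1$ & rationally nilpotent & $\mathrm{Sol}\times S^{n-3}$\\
$\alpha(M)>n-\frac13$ & also formal, with abelian $\pi_1$ & $\mathrm{Nil}\times S^{n-3}$\\
\bottomrule
\end{tabular}
\]
Conversely, the second conclusion implies $\alpha(M)=n$ if the homology of the universal cover has finite torsion, or if $n\leqslant4$. For these manifolds, which include all simply connected and all aspherical ones, $\alpha(M)$ never lies strictly between $n-\frac13$ and $n$. For simply connected $M$ we also compute $\alpha(M)$ by a rational linear program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manifolds in this paper are smooth, closed, connected and oriented, of dimension $n\geqslant2$. Comparing volumes, every Lipschitz self-map $f$ of a Riemannian manifold satisfies $|\deg f|\leqslant(\lip f)^n$. Gromov \cite[Chapter 2]{Gr2} asked how close a given manifold can come to this bound. The following invariant, taken from \cite{DLWWW}, records the answer on a polynomial scale. It does not depend on the metric.

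\begin{defn}
The \textit{flexible exponent} $\alpha(M)$ is the infimum of those $\alpha\geqslant0$ for which there is a constant $C$ with $|\deg f|\leqslant C(\lip f)^\alpha$ for all $f:M\to M$.
\end{defn}

Two families of manifolds have been studied. For simply connected $M$, Berdnikov, Guth and Manin \cite[Theorems A and D]{BGM} proved that $\alpha(M)=n$ exactly when $M$ is formal. In the non-formal case their theorem gives an exponent $\alpha<n$ depending on $M$. In dimension three, Duan, Lin, Wang, Wang and Wei \cite{DLWWW} computed $\alpha(M)$ for the eight geometries. The values are $3,\frac83,2,1,0$, with $\frac83$ for Nil and $2$ for Sol. Non-geometric 3-manifolds are treated in \cite{LSW}.

For arbitrary fundamental groups, the closest result we know concerns the extreme case. Manin and Prywes \cite{MP} show that a manifold receiving a Lipschitz map of positive asymptotic degree from $\R^n$ has virtually abelian fundamental group.

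We show that the numbers $2$ and $\frac83$ govern all closed manifolds.

\subsection{Two thresholds and a gap}
We write $\wt M$ for the universal cover.

\begin{defn}
Call $M$ \textit{rationally nilpotent} if $\pi_1(M)$ is torsion-free nilpotent, $H_*(\wt M;\Q)$ is finite-dimensional, and $\pi_1(M)$ acts on it unipotently. Call $M$ \textit{virtually formal} if some finite cover of $M$ is both rationally nilpotent and formal.
\end{defn}

\begin{thm}\label{rigidity}
Let $f$ be a Lipschitz self-map of a Riemannian $n$-manifold $M$.
\begin{enumerate}[\quad\rm(1)]
\item If $|\deg f|>(\lip f)^{n-1}$, then $M$ has a rationally nilpotent finite cover.
\item If $|\deg f|>(\lip f)^{n-1/3}$, then this cover is formal and its fundamental group is free abelian.
\end{enumerate}
Neither exponent can be lowered, in any dimension $n\geqslant3$.
\end{thm}

A single map suffices, and it need not be a covering or have any local injectivity. Part (2) has a converse.

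\begin{thm}\label{gap}
Suppose that $n\leqslant4$, or that the torsion subgroup of $H_*(\wt M;\Z)$ is finite. Then
\begin{itemize}
\item $\alpha(M)=n$ if $M$ is virtually formal;
\item $\alpha(M)\leqslant n-\frac13$ otherwise.
\end{itemize}
\end{thm}

The first statement concerns $M$ itself, and not only a cover. So in this class the property $\alpha(M)=n$ passes between manifolds with a common finite cover. This answers Question 1.4(2) of \cite{DLWWW} for the top value of $\alpha$.

\begin{cor}\label{aspherical}
Let $M$ be aspherical. If $\alpha(M)>n-1$, then $M$ is homotopy equivalent to an infranilmanifold. If $M$ is homotopy equivalent to a flat manifold then $\alpha(M)=n$, and otherwise $\alpha(M)\leqslant n-\frac13$.
\end{cor}

The hypothesis on torsion is used only for the first statement of Theorem \ref{gap}, and it cannot be dropped there (Example \ref{torsion}). We leave the following open.

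\begin{quest}
Is there a manifold with $n-\frac13<\alpha(M)<n$? It would be virtually formal, of dimension at least $5$, with infinite torsion in $H_*(\wt M;\Z)$.
\end{quest}

\subsection{Simply connected manifolds}
The construction behind Theorem \ref{gap} also determines the exponent of every simply connected manifold. Let $\Lambda V$ be the minimal Sullivan model of $M$. The automorphisms of $\Lambda V^{\leqslant n+1}$ form a linear algebraic group over $\Q$; let $\mathbb T$ be a maximal $\Q$-split torus in it. Let $\mathcal X_j$ be the set of characters of $\mathbb T$ occurring in $H^j(M;\Q)$, and write $\mathcal X_n=\{\chi_M\}$.

\begin{thm}\label{formula}
If $M$ is simply connected, then $\alpha(M)$ is the maximum of $\langle\chi_M,w\rangle$ over the real cocharacters $w$ of $\mathbb T$ satisfying
\[
0\leqslant\langle\chi,w\rangle\leqslant j\qquad\text{for all $j\leqslant n$ and $\chi\in\mathcal X_j$.}
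\]
In particular, $\alpha(M)$ is rational and depends only on the rational homotopy type.
\end{thm}

\subsection{Sources of the methods}
Bounding degrees by isoperimetry in the universal cover goes back to Gromov \cite{Gr2}, and we use the averaging argument of Coulhon and Saloff-Coste \cite{CS}. Testing Massey products against the bound $L^j$ on $H^j$ is the idea of \cite[Theorem D]{BGM}. Realizing weight gradings by self-maps was studied in \cite{Su,BMSS,Ma2}. Our version allows infinite fundamental groups and weight zero, and rests on a simplicial model of Getzler \cite{Ge}. The packing argument of Lemma \ref{packing} is due to Wenger and Young \cite{WY}; see also \cite{BGM}.

\section{Eigenvalues and cell counts}

\subsection{Upper bounds}
Lipschitz maps can be smoothed at a bounded cost, so it does not matter which kind we use to define $\alpha(M)$.

\begin{lem}\label{single}
For any metric on $M$, the number $\alpha(M)$ is the least $\alpha\geqslant0$ such that $|\deg f|\leqslant(\lip f)^\alpha$ for all self-maps of non-zero degree.
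\end{lem}
\begin{proof}
Apply an inequality $|\deg f|\leqslant C(\lip f)^\alpha$ to $f^m$ and take $m$-th roots.
\end{proof}

\begin{lem}\label{eigen}
Suppose $L=\lip f>1$ and $|\deg f|=L^{n-D}$. Every eigenvalue $z$ of $f^*$ on $H^j(M;\C)$ satisfies $L^{j-D}\leqslant|z|\leqslant L^j$.
\end{lem}
\begin{proof}
Integrating pulled-back forms over fixed cycles shows that $(f^m)^*$ has norm $O(L^{mj})$ on $H^j$. This gives the upper bound. Since $f^*$ multiplies the Poincar\'e pairing by $\deg f$, it is invertible and $(\deg f)/z$ is an eigenvalue on $H^{n-j}$. The upper bound for this eigenvalue is the lower bound for $z$.
\end{proof}

\subsection{Counting cells}
Let $h:X\to X'$ be a cellular map between CW complexes with finite skeleta, and let $e$ be a $j$-cell of $X$, $j\geqslant1$. After a homotopy in $X'^{(j)}$ relative to the boundary, $h|_e$ sends finitely many disjoint balls onto $j$-cells by characteristic maps, with either orientation, and sends the rest to $X'^{(j-1)}$. Let $\nu_j(h)$ be the least number of balls that suffices for every $e$.

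This is a word length in $\pi_j(X'^{(j)},X'^{(j-1)})$, so $\nu_j(h'h)\leqslant\nu_j(h')\nu_j(h)$. For $j\geqslant3$, the relative Hurewicz theorem identifies $\nu_j(h)$ with the $\ell^1$ operator norm of $h$ on the $j$-chains of the universal covers.

We use quantitative simplicial approximation \cite[Section 2.1]{Ma1} in the following form. An $L$-Lipschitz map between two fixed finite simplicial complexes, $L\geqslant1$, is homotopic to a map which is simplicial on a subdivision cutting each $j$-simplex into $O(L^j)$ simplices of dimension $j$. In particular its counts $\nu_j$ are $O(L^j)$. For iterates there is a converse.

\begin{lem}\label{packing}
Let $K$ be a finite simplicial $n$-complex with regular unit simplices. Let $h:K\to K$ be cellular, with $\nu_j(h)\leqslant R^j$ for $1\leqslant j\leqslant n$, where $R\geqslant1$. Then $h$ is homotopic to a map $h_1$ with $\lip(h_1^l)\leqslant C(c_nR)^l$ for all $l$. Here $c_n$ depends only on $n$, while $C$ may depend on $h_1$.
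\end{lem}
\begin{proof}
The interior of a $j$-simplex contains $\lfloor R^j\rfloor$ disjoint homothetic copies of it, of ratio $1/(c_nR)$. We arrange, by induction on $j$, that $h_1$ is piecewise linear, maps some of these copies onto $j$-simplices by similarities, and maps the rest of the simplex to $K^{(j-1)}$.

To do so, move the balls in the definition of $\nu_j$ into these positions. Then apply relative simplicial approximation on their complement, with target $K^{(j-1)}$. The homotopy takes place in $K^{(j)}$, so extending it over collars does not increase the higher counts.

Let $\ell_j(l)$ be the largest factor by which $h_1^l$ stretches paths in $K^{(j)}$. Then $\ell_0=0$ and
\[
\ell_j(l)\leqslant\max\{c_nR\cdot\ell_j(l-1),\ \lip h_1\cdot\ell_{j-1}(l-1)\}.
\]
Induction on $j$ gives $\ell_j(l)\leqslant C_j(c_nR)^l$.
\end{proof}

\section{Nilpotency above the exponent $n-1$}\label{sec:nil}

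In this section $L=\lip f$ and $|\deg f|>L^{n-1}$. Since $|\deg f|\leqslant L^n$, we have $L>1$ and $|\deg f|=L^{n-D}$ with $0\leqslant D<1$.

\subsection{The fundamental group}

\begin{prop}\label{growth}
The group $\pi=\pi_1(M)$ is virtually nilpotent.
\end{prop}
\begin{proof}
Triangulate $M$, and let $\Delta$ be an $n$-chain in $\wt M$ containing one lift of each oriented $n$-simplex. Apply to $\Delta$ a lift of a simplicial approximation of $f^m$. The result is an integral chain $c$ with
\[
\|c\|_1\leqslant CL^{mn},\qquad\|\partial c\|_1\leqslant CL^{m(n-1)}.
\]
Fix an oriented $n$-simplex $\sigma$ of $\wt M$ and let $u(\gamma)\in\Z$ be the coefficient of $\gamma\sigma$ in $c$. Projecting to $M$ gives $\sum_\gamma u(\gamma)=(\deg f)^m$. Hence $L^{m(n-D)}\leqslant\|u\|_1\leqslant CL^{mn}$.

For each $s$ in a finite symmetric generating set, join $\sigma$ to $s\sigma$ by a fixed sequence of adjacent $n$-simplices. The coefficients of $c$ on two adjacent simplices differ by a coefficient of $\partial c$. Therefore
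\[
\|u-u(\cdot\,s)\|_1\leqslant C'L^{m(n-1)}.
\]

Suppose the ball $B_R\subset\pi$ has at least $2\|u\|_1$ elements, and let $\bar u(\gamma)$ be the average of $u$ over $\gamma B_R$. Then $|\bar u|\leqslant\frac12$ everywhere, while $|u|\geqslant1$ on the support of $u$. So
\[
\tfrac12\|u\|_1\leqslant\|u-\bar u\|_1\leqslant RC'L^{m(n-1)},
\]
and $R\geqslant L^{m(1-D)}/2C'$. Thus for every $m$, balls of radius less than $L^{m(1-D)}/2C'$ have fewer than $2CL^{mn}$ elements. So $\pi$ has polynomial growth, and Gromov's theorem \cite{Gr1} applies.
\end{proof}

\subsection{The homology of the universal cover}
We use standard facts about polycyclic groups \cite{Se}. In a finitely generated virtually nilpotent group, the subgroup generated by the $r$-th powers has finite index and is preserved by every endomorphism. For suitable $r$ it lies in any prescribed subgroup of finite index. The map $f$ lifts to the corresponding regular cover, with the same degree and Lipschitz constant.

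\begin{prop}\label{nilpotent}
The map $f$ lifts to a rationally nilpotent finite regular cover of $M$.
\end{prop}
\begin{proof}
Passing to a cover as above, assume that $\Gamma=\pi_1(M)$ is torsion-free nilpotent. The image of $\varphi=f_*$ has finite index, because $\deg f\neq0$. Comparing Hirsch lengths, $\varphi$ is injective. It therefore extends to an automorphism of the Mal'cev Lie group of $\Gamma$.

By Lemma \ref{eigen}, the eigenvalues of $\varphi$ on $H_1(M;\R)$ have modulus at least $L^{1-D}>1$. Its eigenvalues on the Lie algebra are products of these. So there is a left-invariant Riemannian metric in which $\varphi$ multiplies all lengths by at least some $\kappa>1$. Write $|\gamma|$ for the distance from $\gamma$ to the identity.

The lift $\wt f:\wt M\to\wt M$ is $\varphi$-equivariant, hence proper, and has degree $\deg f/[\Gamma:\varphi\Gamma]\neq0$. By Poincar\'e duality with compact supports, $\wt f_*$ is surjective on $H=H_*(\wt M;\Q)$.

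\begin{claimA}
The space $H$ is finite-dimensional.
\end{claimA}

The ring $\Q[\Gamma]$ is Noetherian, so $H$ is generated as a module by a finite-dimensional subspace $W$. Let $W_R$ be the span of the $\gamma W$ with $|\gamma|\leqslant R$; it is finite-dimensional.

Fix a finite set $S$ with $\Gamma=\varphi(\Gamma)S$. By surjectivity there is $R_0$ with $sW\subset\wt f_*(W_{R_0})$ for all $s\in S$. Write any $\gamma$ as $\varphi(\gamma')s$. Then $|\gamma'|\leqslant(|\gamma|+C)/\kappa$ and
\[
\gamma W\subset\varphi(\gamma')\wt f_*(W_{R_0})=\wt f_*(\gamma'W_{R_0}).
\]
It follows that $\dim W_R\leqslant\dim W_{(R+C)/\kappa+R_0}$. Iterating this inequality brings any radius into a fixed bounded interval. So $\dim W_R$ is bounded, which proves Claim A.

\begin{claimB}
A subgroup of finite index in $\Gamma$ acts unipotently on $H$.
\end{claimB}

Let $\rho$ be the action. Now $\wt f_*$ is invertible, and it conjugates $\rho$ to $\rho\circ\varphi$. By the Lie--Kolchin theorem we may pass to a further cover and assume that $\rho$ is triangular over $\C$. Its diagonal characters are then permuted by $\chi\mapsto\chi\circ\varphi$.

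So each of them satisfies $\chi\circ\varphi^a=\chi$ for some $a\geqslant1$, and factors through the cokernel of $\varphi^a-1$ on $H_1(\Gamma;\Z)$. This cokernel is finite, since all eigenvalues of $\varphi$ have modulus greater than $1$. Thus the diagonal characters have finite order. This proves Claim B, and one more passage to a power subgroup proves the proposition.
\end{proof}

\section{Formality above the exponent $n-\frac13$}

In this section $M$ is rationally nilpotent, $\Gamma=\pi_1(M)$, and $\Lambda V$ is the minimal Sullivan model of $M$ over $\Q$. The theorem on models of fibrations with nilpotent monodromy \cite[Theorem 20.3]{Ha} applies to $\wt M\to M\to B\Gamma$ and gives the following.
\begin{itemize}
\item The space $V$ is finite-dimensional in each degree.
\item The subalgebra $\Lambda V^1$ is the Chevalley--Eilenberg algebra of the Mal'cev Lie algebra of $\Gamma$.
\item The quotient $\Lambda V/(V^1)$ is the minimal model of $\wt M$.
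\end{itemize}
In particular, every finite cover of $M$ has the same minimal model.

A \textit{weight grading} is a second grading of the algebra, additive under products and preserved by $d$. It is \textit{pure} if $H^j$ has weight $j$ for every $j$. Given a weight grading, choose homogeneous generators, ordered so that each $dv$ is a polynomial in earlier ones. If $dv=0$, then $v$ represents a non-zero class. Otherwise $v$ has the weight of a monomial of degree $\deg v+1$ in earlier generators. By induction:
\begin{enumerate}[\quad\rm(W1)]
\item if the weights on $H^{\leqslant j}$ are non-negative integers, so are those on $V^{\leqslant j}$;
\item if the grading is pure, the weight of each generator is an integer at least equal to its degree.
\end{enumerate}

\begin{prop}\label{formal}
If $M$ has a self-map with $|\deg f|>(\lip f)^{n-1/3}$, then $M$ is formal.
\end{prop}
\begin{proof}
Write $|\deg f|=L^{n-D}$ with $L=\lip f>1$ and $0\leqslant D<\frac13$. The map $f$ induces a quasi-isomorphism $\theta$ of $\Lambda V$, which is an automorphism by minimality. Give the generalized $z$-eigenspace of $\theta$ the weight $\log|z|/\log L$. This defines a weight grading of $\Lambda V\otimes\R$. For homogeneous $x$, put
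\[
\delta(x)=\deg x-\operatorname{weight}(x).
\]
By Lemma \ref{eigen}, $0\leqslant\delta\leqslant D$ on cohomology.

Choose a weight-preserving contraction of $\Lambda V\otimes\R$ onto $H^*(M;\R)$. Homotopy transfer gives a $C_\infty$-structure $(m_r)_{r\geqslant2}$ on $H^*(M;\R)$, quasi-isomorphic to $\Lambda V\otimes\R$, in which $m_2$ is the cup product \cite{Ka}. The operation $m_r$ has degree $2-r$. It preserves weight, being built from the product and the contraction. If $m_r(x_1,\dots,x_r)\neq0$ for homogeneous classes $x_i$, then
\[
0\leqslant\delta\big(m_r(x_1,\dots,x_r)\big)=\sum_i\delta(x_i)+2-r\leqslant rD+2-r.
\]
For $r\geqslant3$ this forces $D\geqslant(r-2)/r\geqslant\frac13$. Hence $m_r=0$ for all $r\geqslant3$. So $M$ is formal over $\R$ \cite{Ka}, and therefore over $\Q$ \cite[Theorem 12.1]{Su}.
\end{proof}

A formal minimal model has a pure weight grading, coming from the bigraded model of Halperin and Stasheff \cite{HS}.

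\begin{prop}\label{abelian}
Suppose $\Lambda V$ has a pure weight grading. Then $\Gamma$ is free abelian and acts trivially on $H_*(\wt M;\Q)$. Moreover $V^1$ has weight $1$, and $H^q(\wt M;\Q)$ has weight $q$.
\end{prop}
\begin{proof}
Call weight minus degree the \textit{excess}. It is non-negative by (W2). Filtering by word length in $V^1$ gives a spectral sequence converging to $H^*(M;\Q)$, with finite-dimensional first page
\[
E_1=\Lambda V^1\otimes H^*(\wt M;\Q).
\]
Every differential lowers the excess by exactly $1$.

Let $x$ span the top exterior power of $V^1$, and let $y\in H^*(\wt M;\Q)$ have maximal excess. Then $x\otimes y$ has maximal excess in $E_1$, so no differential hits it. It also has maximal filtration, so every differential vanishes on it. It therefore survives, and purity shows that its excess is zero.

Thus all of $E_1$ has excess zero, and the spectral sequence degenerates at $E_1$. This gives the statements on weights. It also gives $dV^1=0$, so $\Gamma$ is abelian. Finally $H^*(M;\Q)\to H^*(\wt M;\Q)$ is surjective, so the action is trivial.
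\end{proof}

\section{Constructing efficient self-maps}\label{sec:construct}

Throughout this section $\pi=\pi_1(M)$, and we assume:
\begin{itemize}
\item $H_*(\wt M;\Z)$ is finitely generated;
\item $\Gamma\cong\Z^k$ is a normal subgroup of finite index in $\pi$, acting trivially on $H_*(\wt M;\Q)$.
\end{itemize}
We allow $k=0$. Put $\overline M=\wt M/\Gamma$ and $G=\pi/\Gamma$. Building the minimal model of $\overline M$ with equivariant splittings, we obtain an action of $G$ on $\Lambda V$ and an equivariant quasi-isomorphism to the rational polynomial forms on $\overline M$.

\subsection{Realizing a weight grading}

\begin{prop}\label{realize}
Suppose $\Lambda V^{\leqslant n+1}$ has a $G$-invariant weight grading by non-negative integers in which $V^1$ has weight $1$. Then there are an integer $T>1$ and a map $g:M\to M$ with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item Suitable lifts of $g$ act by $T^w$ on the weight $w$ parts of $H^*(\overline M;\Q)$ and $H^*(\wt M;\Q)$.
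\item The homomorphism $g_*$ preserves $\Gamma$ and induces the identity on $G$.
\item There is an affine action of $\pi$ on $\R^k$, with $\Gamma$ acting as a lattice of translations, and a map $A(x)=Tx+b$ with $A\gamma=g_*(\gamma)A$ for all $\gamma\in\pi$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose the generators so that $V^{\leqslant n+1}=V_1\oplus\dots\oplus V_r$, where $V_1=V^1$, each $V_i$ is $G$-invariant of a single degree $d_i$ and weight $w_i$, and $dV_i\subset\Lambda(V_{<i})$. Let $\lambda_t$ be the endomorphism which multiplies $V_i$ by $t^{w_i}$.

\textbf{Step 1:} A rational model with polynomial coordinates.

Dupont \cite{Du} constructed operators on the standard simplices, defined over $\Q$ and natural for simplicial maps: integration $I$ from polynomial forms to normalized cochains, the Whitney map $E$ in the other direction, and a homotopy $s$ with $1-EI=ds+sd$.

Following \cite{Ge}, let an $m$-simplex of $Y_\Q$ be a tuple $c=(c_i)$ of normalized $d_i$-cochains on $\Delta^m$, with values in $V_i^*$, such that
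\[
\delta c(v)=I\,a_c(dv)\qquad\text{for every generator $v$.}
\]
Here $\delta$ is the coboundary, and $a_c$ is the algebra map from $\Lambda V^{\leqslant n+1}$ to forms defined recursively by $a_c(v)=Ec(v)+s\,a_c(dv)$. The homotopy formula shows inductively that $a_c$ commutes with $d$.

The right side of the displayed equation is a cocycle depending only on $c_{<i}$. So $Y_\Q$ is a tower of principal fibrations with fibers $K(V_i^*,d_i)$. The map $c\mapsto a_c$ sends it to the corresponding tower for Sullivan's realization of $\Lambda V^{\leqslant n+1}$. It is an equivalence on the fibers, hence a weak equivalence. The group $G$ and the maps $\lambda_t$ act on $Y_\Q$ through the $V_i$, and these actions commute.

Lift an ordered triangulation of $M$ to $\overline M$. This is a finite simplicial set with a free $G$-action. So the equivariant map from $\overline M$ to Sullivan's realization lifts, up to equivariant homotopy, to an equivariant simplicial map $\bar u:\overline M\to Y_\Q$.

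\textbf{Step 2:} An integral model on which every $\lambda_t$, $t\in\Z$, acts.

By naturality, the value of $I\,a_c(dv)$ on a face is given by a fixed rational polynomial in the values of $c_{<i}$ on that face. We can therefore choose $G$-invariant lattices $A_i\subset V_i^*$, one after another, so large that:
\begin{itemize}
\item these polynomials take values in $A_i$ when the earlier cochains take values in the earlier lattices;
\item the finitely many simplices in the image of $\bar u$ have their $i$-th coordinates in $A_i$.
\end{itemize}
Let $Y\subset Y_\Q$ consist of the simplices with coordinates in these lattices. It is a tower of principal fibrations with fibers $K(A_i,d_i)$, and its rationalization is $Y_\Q$. It is preserved by $G$ and by $\lambda_t$ for all integers $t$.

Let $Y'=(Y\times EG)/G$, so that $\pi_1(Y')=A_1\rtimes G$. The map $\bar u$ induces a map $M\to Y'$. On fundamental groups it is injective with image of finite index. On $\pi_j$, $2\leqslant j\leqslant n+1$, it is a rational isomorphism between finitely generated groups.

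\textbf{Step 3:} Lifting a power of $\lambda_t$.

Let $P$ be the $(n+1)$-st Postnikov stage of $M$, and regard the induced map $u:P\to Y'$ as a fibration. Its fiber $\Phi$ has finitely many components, and its homotopy groups are finite and vanish above degree $n+1$. The fibration is classified by a map $Y'\to Z=B\operatorname{haut}(\Phi)$. The homotopy groups of $Z$ are finite and almost all zero; let $N$ be the product of their orders. Since $Y'$ has finite type, the set $[Y',Z]$ is finite.

Choose $t>1$ with $t\equiv1\pmod N$. Every homomorphism $\pi_1(Y')\to\pi_1(Z)$ factors through $Q=(A_1/NA_1)\rtimes G$, and $\lambda_t$ induces the identity on $Q$. The $Q$-cover of $Y'$ is a nilpotent space. On it, $\lambda_t$ induces isomorphisms on homotopy groups localized at any prime dividing $N$.

Hence $\lambda_t$ induces isomorphisms on the cohomology of $Y'$ with coefficients in any $Q$-module annihilated by $N$. By obstruction theory, it permutes $[Y',Z]$. Some power $\lambda_t^a=\lambda_T$, with $T=t^a$, therefore fixes the class of $u$. This gives a map $g':P\to P$ with $ug'=\lambda_Tu$. As $M$ is $n$-dimensional, $g'$ is induced by a map $g:M\to M$.

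Regard $\pi$ as a subgroup of $A_1\rtimes G$, acting affinely on $A_1\otimes\R=\R^k$. Then $g_*$ is the restriction of $(v,\gamma)\mapsto(Tv,\gamma)$ followed by conjugation by some element $b$. Since $\pi$ maps onto $G$, a change of base path allows us to take $b\in A_1$. This proves (2) and (3).

The group $A_1$ acts unipotently on $H^{\leqslant n}(\wt Y;\Q)=H^{\leqslant n}(\wt M;\Q)$. Its finite-index subgroup $\Gamma$ acts trivially, so $A_1$ does too. Now (1) follows from $ug'=\lambda_Tu$.
\end{proof}

\subsection{Lowering the Lipschitz constant}

\begin{prop}\label{efficient}
Let $g$ satisfy {\rm(2)} and {\rm(3)} of Proposition $\ref{realize}$. Let $\tau>1$, with $\tau\geqslant T$ if $k>0$. Suppose the eigenvalues of $\wt g$ on $H_q(\wt M;\Q)$ have modulus at most $\tau^q$, for all $q$. Then for every $\epsilon>0$, some iterate $g^p$ is homotopic to a map with Lipschitz constant at most $\tau^{(1+\epsilon)p}$.
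\end{prop}
\begin{proof}
We find a cell structure in which an iterate of $g$ has a block triangular matrix of cell counts, and estimate only the diagonal blocks. Constants $C$ do not depend on $m$.

\textbf{Step 1:} The base.

Let $B$ be a $K(\pi,1)$ with finite skeleta and one vertex. Let $S$ be a finite $n$-connected simplicial complex with a free $G$-action, and put $K=(\R^k\times S)/\pi$. The map $A^m\times\mathrm{id}$ descends to a self-map of $K$ with Lipschitz constant at most $C\tau^m$.

Approximate it simplicially, compose with fixed cellular maps $B^{(n)}\to K\to B$, and extend over $B$ by asphericity. We obtain a cellular map $b_m:B\to B$, inducing $g_*^m$ up to conjugacy, with
\begin{equation}\label{base}
\nu_i(b_m)\leqslant C\tau^{im}\qquad(i\leqslant n).
\end{equation}

\textbf{Step 2:} The fiber.

The space $\wt M$ is homotopy equivalent to a finite complex $F$ with one vertex and no 1-cells. The complex $C_*(F)$ is a direct sum of complexes $\Z$ and $\Z\xrightarrow{a}\Z$ with $a\neq0$. Between two such summands there are only finitely many homotopy classes of chain maps, unless both are $\Z$ in the same degree.

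So any chain map of $C_*(F)$ is homotopic to one whose norm in degree $q$ is at most $C(1+\rho_q)$, where $\rho_q$ is the norm of the induced map on $H_q(F;\Q)$. The group $\pi$ acts on $H_*(F;\Q)$ through the finite group $G$. Thus, uniformly in $\gamma\in\pi$, the chain map of $\gamma\wt g^m$ is homotopic to one of norm at most
\begin{equation}\label{fiber}
Cm^C\tau^{qm}\qquad\text{in degree $q$.}
\end{equation}

\textbf{Step 3:} The total space.

Regard $M\to B$ as a fibration with fiber $F$. It has a CW model $X=\bigcup X_i$, where $X_i$ is obtained from $X_{i-1}$ by attaching a copy of $D^i\times F$ for each $i$-cell of $B$. A cell of $X$ has type $(i,q)$ if it is the product of an $i$-cell of $B$ and a $q$-cell of $F$. Since $F$ has no 1-cells, we can arrange that $X^{(1)}=B^{(1)}$ and $X^{(2)}=B^{(2)}\vee F^{(2)}$.

Deform $g^m$ to a fiber-preserving map over $b_m$. It is then represented by a cellular map $h:X\to X$ which preserves each $X_i$ and equals $b_m$ on $X^{(1)}$.

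Let $\wt X_i$ be the preimage of $X_i$ in $\wt X$. The complex $C_*(\wt X_i,\wt X_{i-1})$ is a sum of shifted copies of $C_*(F)$, indexed by the $i$-cells of $\wt B$. Fix one lift $e$ of each $i$-cell of $B$. The fibration is trivial over the contractible space $\wt B$. So the block of $h$ from $e$ to an $i$-cell $e'$ is chain homotopic to $n(e,e')$ times the chain map of some $\gamma\wt g^m$, where $n(e,e')$ is the coefficient of $e'$ in $b_m(e)$.

Replace each block by $n(e,e')$ times the representative in \eqref{fiber}. The required chain homotopy $s$, extended equivariantly, sends cells of type $(i,q)$ to chains of type $(i,q+1)$. It vanishes for $q=0$, so it involves only cells of dimension at least $2$.

By the relative Hurewicz theorem, $s$ is realized by a homotopy of $h$, relative to $X^{(1)}$, which preserves each $X_i$: sweep the image of each cell across the chain assigned to it by $s$. This changes the chain map by $\partial s+s\partial$, and so changes the blocks as required.

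For $j\leqslant n$, form the matrix whose entries count the balls in a $j$-cell of $X$ that $h$ maps onto a given $j$-cell. It is block triangular with respect to $i$. We claim that its diagonal blocks can be taken with row sums at most $Cm^C\tau^{jm}$.
\begin{itemize}
\item For $j\geqslant3$, the counts are $\ell^1$ norms of chains, and the claim follows from \eqref{base} and \eqref{fiber}.
\item For $j=1$, it is \eqref{base}.
\item For $j=2$, the group $\pi_2(X^{(2)},X^{(1)})$ is the product of $\pi_2(B^{(2)},B^{(1)})$ and the free $\Z[\pi]$-module on the 2-spheres of $F^{(2)}$. The two diagonal blocks are bounded by \eqref{base} and \eqref{fiber} respectively.
\end{itemize}

\textbf{Step 4:} Iteration.

The counts for $h^l$ are bounded by the entries of the $l$-th powers of these matrices. The off-diagonal blocks contribute only a constant depending on $h$ and a polynomial in $l$. Taking first $m$ and then $l$ large, and composing with fixed cellular equivalences $M\to X\to M$, we find that $g^{ml}$ is homotopic to a cellular self-map of a fixed triangulation of $M$ with
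\[
\nu_j\leqslant R^j\quad(1\leqslant j\leqslant n),\qquad R=\tau^{(1+\epsilon/2)ml}.
\]
We may also assume $c_n<\tau^{\epsilon ml/2}$. Apply Lemma \ref{packing} and take a high iterate to absorb the remaining constant.
\end{proof}

\section{Flexible exponent of closed manifolds}

\subsection{The thresholds $n-1$ and $n-\frac13$}

\begin{proof}[Proof of Theorem $\ref{rigidity}$]
Part (1) is Proposition \ref{nilpotent}. In part (2) we have $\lip f>1$, so $f$ lifts to the cover given by (1), and Propositions \ref{formal} and \ref{abelian} apply to that cover.

For sharpness, let $N$ be a Sol or Nil 3-manifold, so that $\alpha(N)=2$ or $\frac83$ by \cite{DLWWW}. Given $\beta<\alpha(N)$, Lemma \ref{single} provides a self-map $f$ of $N$ with $|\deg f|>L^\beta$, where $L=\lip f>1$. This settles $n=3$.

For $n>3$ and large $l$, the sphere $S^{n-3}$ has $L^l$-Lipschitz self-maps of degree at least $cL^{l(n-3)}$. Their products with $f^l$ have Lipschitz constant at most $L^l$, and eventually have degree greater than $(L^l)^{\beta+n-3}$ in absolute value. But $\pi_1(N\times S^{n-3})$ is not virtually nilpotent in the Sol case, and is not virtually abelian in the Nil case.
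\end{proof}

\subsection{$\alpha(M)=n$ for virtually formal manifolds}

\begin{proof}[Proof of Theorem $\ref{gap}$]
If $M$ is not virtually formal, then $\alpha(M)\leqslant n-\frac13$ by Theorem \ref{rigidity} and Lemma \ref{single}.

Suppose $M$ is virtually formal. Passing to a further cover does not change the minimal model, so the rationally nilpotent formal cover $\overline M$ can be taken regular. By Proposition \ref{abelian}, $\Gamma=\pi_1(\overline M)$ is free abelian and acts trivially on $H_*(\wt M;\Q)$.

The group $H_*(\wt M;\Z)$ is a finitely generated $\Z[\Gamma]$-module, and $\Gamma$ acts trivially on its quotient by torsion. So it is a finitely generated abelian group, provided its torsion is finite.

If $n\leqslant4$, there is no torsion. Indeed, $H_q(\wt M;\Z)\cong H^{n-q}(M;\Z[\pi])$, and only $n-q\leqslant2$ matters. Each $H^i(\pi;\Z[\pi])$ is $0$ or $\Z$, since $\pi$ is virtually abelian. These groups equal $H^i(M;\Z[\pi])$ for $i\leqslant1$. The group $H^2(M;\Z[\pi])$ is an extension of a subgroup of $\operatorname{Hom}(\pi_2(M),\Z[\pi])$ by $H^2(\pi;\Z[\pi])$, and so is torsion-free too. In all cases the assumptions of Section \ref{sec:construct} hold.

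We need a $G$-invariant pure weight grading. Start from any pure one, and consider the derivation of $\Lambda V$ that multiplies each homogeneous element by its weight. Average it over $G$ and take the semisimple part. The result is a derivation commuting with $d$ and $G$, which acts by $j$ on $H^j$. Its eigenspaces form a pure weight grading. By (W2) the weights are positive integers, so the grading is defined over $\Q$.

Propositions \ref{abelian} and \ref{realize} now give a self-map $g$ of $M$ of degree $T^n$, whose lift acts by $T^q$ on $H_q(\wt M;\Q)$. Proposition \ref{efficient}, with $\tau=T$, and Lemma \ref{single} give $\alpha(M)\geqslant n/(1+\epsilon)$ for every $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{aspherical}$]
The group $\pi_1(M)$ is torsion-free. A finitely generated torsion-free group which is virtually nilpotent, respectively virtually abelian, is the fundamental group of an infranilmanifold, respectively of a flat manifold \cite{De}. A torus is rationally nilpotent and formal. Now apply Theorems \ref{rigidity} and \ref{gap}.
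\end{proof}

\begin{exmp}\label{torsion}
Let $\Sigma=SU(3)/SO(3)$, a simply connected rational homology 5-sphere with $H_2(\Sigma;\Z)=\Z/2$, and let $M=T^5\#\Sigma$. Its universal cover is rationally acyclic, so $M$ is rationally nilpotent and formal.

Let $f$ be a self-map of non-zero degree. Comparing with the collapse $M\to T^5$ shows that $|\deg f|$ is the index $d$ of $f_*\pi_1(M)$. So $f$ lifts to a map of degree $\pm1$ from $M$ to the connected sum of $T^5$ and $d$ copies of $\Sigma$. Such a map is split surjective on integral homology, which forces $d=1$. Hence $\alpha(M)=0$.
\end{exmp}

\subsection{$\alpha(M)$ for simply connected manifolds}

\begin{proof}[Proof of Theorem $\ref{formula}$]
The constraints define a non-empty rational polyhedron on which $\langle\chi_M,w\rangle\leqslant n$. So the maximum, say $\beta$, is attained at a rational point.

We first prove $\alpha(M)\leqslant\beta$. Let $|\deg f|\geqslant2$ and $L=\lip f$. The map $f$ induces an automorphism of $\Lambda V^{\leqslant n+1}$ over $\Q$. Replacing $f$ and $L$ by the same power, we may assume that the semisimple part $\theta$ of this automorphism lies in a torus $\mathbb S$ defined over $\Q$.

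For a character $\chi$ of $\mathbb S$, let $w(\chi)$ be the average of $\log|z|/\log L$ over the Galois conjugates $z$ of $\chi(\theta)$. This function is additive and Galois invariant. It is therefore a real cocharacter of the maximal split subtorus of $\mathbb S$. Maximal $\Q$-split tori are conjugate, so we may regard it as a cocharacter of $\mathbb T$.

The eigenvalues of $f^*$ on $H^j$ are non-zero algebraic integers of modulus at most $L^j$, and they form a Galois-stable set. Hence $0\leqslant w(\chi)\leqslant j$ for every character occurring in $H^j$. Also $\langle\chi_M,w\rangle=\log|\deg f|/\log L$. Thus $|\deg f|\leqslant L^\beta$.

Next we prove $\alpha(M)\geqslant\beta$. Take an optimal rational $w$ and an integer $r>0$ such that $rw$ is an integral cocharacter. It defines a weight grading of $\Lambda V^{\leqslant n+1}$, whose weights are non-negative by (W1). Proposition \ref{realize} gives a self-map of degree $T^{r\beta}$ whose eigenvalues on $H_q$ are at most $T^{rq}$. Proposition \ref{efficient}, with $\tau=T^r$, gives $\alpha(M)\geqslant\beta/(1+\epsilon)$ for every $\epsilon>0$.
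\end{proof}

\begin{exmp}
Let $M^7$ be the pullback of the Hopf bundle $S^7\to S^4$ along a degree one map $S^2\times S^2\to S^4$. It is simply connected and not formal, and \cite{BGM} bound its degrees by $O(L^{20/3})$. Its model has closed generators $a,b$ of degree $2$, and three generators of degree $3$ with differentials $a^2,ab,b^2$.

Giving $a$ and $b$ the weight $\frac53$ puts the weights $\frac53,5,\frac{20}3$ on $H^2,H^5,H^7$. Theorems \ref{formula} and \ref{gap} give $\alpha(M)=7-\frac13$. So the gap is also sharp among simply connected manifolds.
\end{exmp}

\end{document}
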